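\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\kl}[2]{D\big(#1 \,\|\, #2\big)}
\newcommand{\pen}{\operatorname{pen}}
\renewcommand{\phi}{\varphi}

\title[A short proof for log-additive exponential models]{A short proof of
the Kullback-Leibler convergence rate for log-additive exponential models}
\author{Claude}
\date{Autonomous unpublished manuscript}

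\begin{document}

\begin{abstract}
We consider the estimation of a density on the simplex
$\{0\leq x_1\leq \dots\leq x_d\leq 1\}$ whose logarithm is a sum of univariate
Sobolev functions. Butucea, Delmas, Dutfoy and Fischer proved that maximum
likelihood over additive polynomials attains the univariate rate in
Kullback-Leibler divergence. We give a short proof of their theorem under the
same hypotheses. It requires neither the Gram matrix of a basis nor the
information projection, and it rests on one elementary comparison between
likelihood and loss. The same comparison gives their theorem on adaptive
estimation, without exponential inequalities.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In this paper, we observe $n$ independent random vectors with values in the
simplex $\triangle=\{x\in\R^d,\ 0\leq x_1\leq\dots\leq x_d\leq 1\}$, and we
want to recover their common density, which is assumed to be a product:
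\begin{equation} \label{eq:prod}
  f^0(x)=\exp\Big(\sum_{i=1}^d \ell^0_i(x_i)-\mathrm{a}_0\Big),
  \quad x\in\triangle.
\end{equation}
Here the functions $\ell^0_i$ are bounded and $\mathrm{a}_0$ makes the
integral equal to $1$. Independent variables that are recorded only when they
come in increasing order, as in the random truncation model, lead to densities
of this kind. So does entropy maximization for order statistics with
prescribed marginals. We refer to \cite{BDDF} for both examples.

\medskip

Barron and Sheu \cite{BS} obtained Kullback-Leibler rates for maximum
likelihood in exponential families of growing dimension, in particular when
the log-density is approximated by polynomials on an interval. Log-spline
models were treated by Stone \cite{Stone}, and general concave likelihoods,
including additive models, by Huang \cite{Huang}. For the model
\eqref{eq:prod}, Butucea, Delmas, Dutfoy and Fischer \cite{BDDF} replace each
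$\ell^0_i$ by a polynomial of degree $m_i$. Their main theorem states that, if
$\ell^0_i$ has Sobolev regularity $r_i>d$ and the degrees satisfy two growth
conditions, the maximum likelihood estimator has Kullback-Leibler loss:
\[
  O_\P\Big(\sum_{i=1}^d \Big(m_i^{-2r_i}+\frac{m_i}{n}\Big)\Big).
\]
They also adapt to unknown regularity by means of the aggregation method of
\cite{BDDFagg}.

The only proof of this theorem that we know is the original one. It works in a
basis of Jacobi polynomials which is not orthogonal on $\triangle$. The mixed
scalar products are computed, the resulting matrices are inverted, and their
smallest eigenvalue is identified with the Perron-Frobenius theorem. The
scheme of \cite{BS} is then carried out in these coordinates: the loss is
split at the information projection of $f^0$, and a quantitative local
inversion of the moment map is applied twice, to locate first this projection
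and then the estimator.

\medskip

We show that all these steps can be dropped. Our proof has two parts.
\begin{itemize}
\item[(a)] We regard an additive polynomial simply as a polynomial on a convex
set. Its sup norm is then controlled by its $L^2$ norm, with no need to
separate its components. It follows that an element of the model which is
close enough to the true log-density in $L^2$ is also close to it uniformly
(Lemma \ref{lem:approx}).
\item[(b)] In the unit sup norm ball around the true log-density, a larger
likelihood implies a smaller loss, up to a random term whose second moment is
known exactly (Lemma \ref{lem:compare}).
\end{itemize}
We maximize the likelihood over the elements of the model in this ball. By (b)
the maximizer has the desired loss. By (a) it is an interior point, so by
concavity it is the maximum likelihood estimator. A second use of (b) proves
the adaptive result, for which \cite{BDDF} relies on Bernstein's inequality
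and on the oracle inequality of \cite{BDDFagg}.

The individual tools are classical, and our contribution is the shorter route
through them. The inequality between norms of polynomials on a convex body
goes back to Daugavet, see \cite[Section 1]{Ganzburg} and
\cite[Section 4]{DP}. The bound on the $L^2$ approximation error is the usual
Sturm-Liouville argument of spectral methods \cite[Chapter 5]{CHQZ}; the
underlying orthogonality of derivatives is also used in \cite{BDDF}. The
dyadic summation in (a) is Bernstein's device for inverse theorems
\cite[Chapter 7]{DL}. Part (b) combines the basic inequality of
$M$-estimation \cite{vdG} with a variant of \cite[Lemma 1]{BS}. Localization by
concavity is used in \cite{BS, Stone, Huang}, and more recently in \cite{CLM}.
We prove everything we need, except for standard facts of analysis and
A.~A.~Markov's inequality \eqref{eq:markov} for univariate polynomials.

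\medskip

Section \ref{sec:not} fixes the notation. The main theorem is stated in
Section \ref{sec:model}, together with a version for fixed sample size, and
the adaptive theorem in Section \ref{sec:adapt}. Section \ref{sec:poly}
contains two facts on polynomials, and Section \ref{sec:prelim} establishes
(a) and (b). The two theorems are deduced in Sections \ref{sec:proof_main} and
\ref{sec:proof_adapt}. Results of \cite{BDDF} are numbered as in the arXiv
version of April 2016.

\section{Notation} \label{sec:not}

Let $d\geq 2$ and $I=[0,1]$. The simplex $\triangle$ has volume $1/d!$, and
the image of the Lebesgue measure on $\triangle$ under $x\mapsto x_i$ has
density:
\[
  q_i(t)=\frac{t^{i-1}(1-t)^{d-i}}{(i-1)!\,(d-i)!}, \quad t\in I.
\]
For $s\in\N^*$, a function $h\in L^2(q_i)$ belongs to the Sobolev space
$W^2_s(q_i)$ if $h^{(s-1)}$ is absolutely continuous and
$h^{(s)}\in L^2(q_i)$.

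Throughout, $r=(r_1,\dots,r_d)$ is a vector of integers with $r_i>d$. For
$\kappa>0$, we write $\ck_r(\kappa)$ for the set of densities \eqref{eq:prod}
such that, for all $1\leq i\leq d$:
\[
  \ell^0_i\in W^2_{r_i}(q_i), \qquad \norm{\ell^0_i}_\infty\leq\kappa, \qquad
  \norm{(\ell^0_i)^{(r_i)}}_{L^2(q_i)}\leq\kappa.
\]
Such a density satisfies, on $\triangle$:
\begin{equation} \label{eq:f0}
  d!\,\e^{-2d\kappa}\leq f^0\leq d!\,\e^{2d\kappa}.
\end{equation}

Let $X^1,\dots,X^n$ be independent with density $f^0$, and let $P$ be their
common law. For a function $u$ on $\triangle$, we denote its essential
supremum norm by $\norm{u}_\infty$ and we set:
\[
  Pu=\int_\triangle uf^0, \qquad P_nu=\frac1n\sum_{j=1}^n u(X^j), \qquad
  \norm{u}=(Pu^2)^{1/2}.
\]
The Kullback-Leibler divergence from $f^0$ to a density $f$ is
$\kl{f^0}{f}=P\log(f^0/f)$. Finally, for $m\in(\N^*)^d$, we put:
\[
  |m|=\sum_{i=1}^d m_i \quad\text{and}\quad
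  b_m=\Big(\sum_{i=1}^d m_i^{-2r_i}\Big)^{1/2}.
\]

\section{Additive exponential series model} \label{sec:model}

A bounded function $g$ on $\triangle$ defines the density
$f_g=\e^g/\int_\triangle\e^g$, which does not change when a constant is added
to $g$. For $m\in(\N^*)^d$, let $\cg_m$ be the space of functions
$x\mapsto\sum_{i=1}^d p_i(x_i)$, where $p_i$ is a polynomial of degree at most
$m_i$. It has dimension $|m|+1$. The model is $\{f_g,\ g\in\cg_m\}$; this is
the family of \cite{BDDF}, written without choosing a basis.

By H\"older's inequality, the log-likelihood:
\[
  g\mapsto P_n\log f_g=P_ng-\log\int_\triangle\e^g
\]
is concave on $\cg_m$, and strictly concave modulo constants. Thus at most one
density of the model maximizes it, and the maximizers are exactly the
solutions of the likelihood equations $\int_\triangle hf_g=P_nh$, $h\in\cg_m$.
This density is the maximum likelihood estimator $\hat f_{m,n}$. If there is
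no maximizer, we let $\hat f_{m,n}$ be the uniform density.

We can now state the main theorem, which is proved in Section
\ref{sec:proof_main}.

\begin{theo}[Theorem 3.3 of \cite{BDDF}] \label{theo:main}
Let $f^0$ be given by \eqref{eq:prod}, with $\ell^0_i$ bounded and in
$W^2_{r_i}(q_i)$ for some integer $r_i>d$, $1\leq i\leq d$. Let $m=m(n)$ be
such that each $m_i$ tends to infinity and:
\begin{equation} \label{eq:growth}
  \lim_{n\to\infty}|m|^{2d}\sum_{i=1}^d m_i^{-2r_i}=0, \qquad
  \lim_{n\to\infty}\frac{|m|^{2d+1}}{n}=0.
\end{equation}
Then the likelihood has a maximizer with probability tending to $1$, and:
\[
  \kl{f^0}{\hat f_{m,n}}
  =O_\P\Big(\sum_{i=1}^d m_i^{-2r_i}+\frac{|m|}{n}\Big).
\]
\end{theo}

The proof gives the following bound for a fixed sample size.

\begin{prop} \label{prop:fixed}
There exist $c,C>0$, depending only on $d$ and $\kappa$, with the following
property. Let $f^0\in\ck_r(\kappa)$ and suppose that:
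\begin{equation} \label{eq:admissible}
  m_i\geq 2r_i \ \text{ for all } 1\leq i\leq d, \quad\text{and}\quad
  |m|^d\,b_m\leq c.
\end{equation}
Then for all $n\geq1$ and $K>0$, with probability at least
$1-C/K-C|m|^{2d+1}/n$, the likelihood has a maximizer and
$\kl{f^0}{\hat f_{m,n}}<K(b_m^2+|m|/n)$.
\end{prop}

Since the constants are the same for all $f^0\in\ck_r(\kappa)$, we also
recover the uniform statement.

\begin{cor}[Corollary 3.5 of \cite{BDDF}] \label{cor:unif}
For $m=m(n)$ as in Theorem \ref{theo:main}, we have:
\[
  \lim_{K\to\infty}\limsup_{n\to\infty}\sup_{f^0\in\ck_r(\kappa)}
  \P\Big(\kl{f^0}{\hat f_{m,n}}\geq K\Big(b_m^2+\frac{|m|}{n}\Big)\Big)=0.
\]
\end{cor}

\begin{rem}
Some convention is needed for the case where there is no maximizer, although
the theorem does not depend on which density of the model is then chosen.
Lemma 8.1 of \cite{BDDF} asserts almost sure existence for every $m$ and
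$n\geq2$, but this fails when $m_1\geq 2n$. Indeed,
$g(x)=-\prod_{j=1}^n(x_1-X^j_1)^2$ then belongs to $\cg_m$, and
$P_n\log f_{tg}=-\log\int_\triangle\e^{tg}$ tends to $+\infty$ with $t$. Under
\eqref{eq:growth}, this example concerns only finitely many $n$.
\end{rem}

\section{Adaptive estimation} \label{sec:adapt}

Taking every $m_i$ equal to $\lfloor n^{1/(2\min(r)+1)}\rfloor$ in Theorem
\ref{theo:main} gives the rate $n^{-2\min(r)/(2\min(r)+1)}$. We recall the
procedure of \cite{BDDF}, which reaches this rate without knowing $r$.

Fix $C_e\in(0,1)$ and cut the sample into two blocks of sizes
$n_1=\lfloor C_en\rfloor$ and $n_2=n-n_1$, with empirical measures $P^{(1)}$
and $P^{(2)}$. Given an integer $N_n$, let $\cm_n$ be the set of vectors
$m=(v,\dots,v)$ with:
\[
  v=\lfloor n^{1/(2(d+j)+1)}\rfloor \quad\text{for some } 1\leq j\leq N_n.
\]
For $m\in\cm_n$, let $\hat f_m$ be the estimator of Section \ref{sec:model}
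computed from the first block. For a probability vector
$\lambda=(\lambda_m,\ m\in\cm_n)$, let $f_\lambda$ be the density proportional
to $\prod_m \hat f_m^{\lambda_m}$. The weights $\hat\lambda_n$ are chosen to
maximize:
\[
  H_n(\lambda)=P^{(2)}\log f_\lambda-\frac12\pen(\lambda),
  \quad\text{where}\quad
  \pen(\lambda)=\sum_{m\in\cm_n}\lambda_m\kl{f_\lambda}{\hat f_m}.
\]

\begin{theo}[Theorem 4.1 of \cite{BDDF}] \label{theo:adapt}
Let $f^0$ be as in Theorem \ref{theo:main}. If $N_n\to\infty$ and
$N_n=o(\log n)$, then:
\[
  \kl{f^0}{f_{\hat\lambda_n}}
  =O_\P\Big(n^{-\frac{2\min(r)}{2\min(r)+1}}\Big).
\]
\end{theo}

\begin{rem}
The proof, given in Section \ref{sec:proof_adapt}, is uniform over
$\ck_r(\kappa)$ for each fixed $r$. It only uses that the penalty is
non-negative and vanishes when $\lambda$ is a point mass, so it also covers
the criterion without penalty. We do not reprove the sharp oracle inequality
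of \cite{BDDFagg}, nor Corollary 4.2 of \cite{BDDF}, in which $r$ may grow
with $n$.
\end{rem}

\section{Two inequalities for polynomials} \label{sec:poly}

\subsection{Comparison of norms on the simplex}

A.~A.~Markov's inequality, see \cite[Chapter 4]{DL}, states that a univariate
polynomial $p$ of degree at most $M$ satisfies:
\begin{equation} \label{eq:markov}
  \max_I|p'|\leq 2M^2\max_I|p|.
\end{equation}

\begin{lem} \label{lem:nikolskii}
Let $f^0\in\ck_r(\kappa)$ and $M\geq 1$. For every polynomial $g$ on $\R^d$ of
total degree at most $M$, we have:
\[
  \norm{g}_\infty\leq 2\e^{d\kappa}(2M)^d\,\norm{g}.
\]
\end{lem}

\begin{proof}
Let $z\in\triangle$ be such that $|g(z)|=\norm{g}_\infty$. For
$y\in\triangle$, the segment from $z$ to $y$ lies in $\triangle$. By
\eqref{eq:markov}, the derivative of $t\mapsto g(z+t(y-z))$ is therefore
bounded on $I$ by $2M^2\norm{g}_\infty$. Hence $|g|\geq\norm{g}_\infty/2$ on
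the set $z+(\triangle-z)/(4M^2)\subset\triangle$. By \eqref{eq:f0}, this set
has probability at least $\e^{-2d\kappa}(4M^2)^{-d}$ under $P$, which gives
the result.
\end{proof}

\subsection{Approximation on the interval}

Fix $1\leq i\leq d$ and write $q=q_i$. Let $E_k(h)$ be the distance in
$L^2(q)$ from $h$ to the polynomials of degree at most $k$.

\begin{lem} \label{lem:jackson}
For $h\in W^2_s(q)$ and $k\geq 2s$, we have
$E_k(h)\leq k^{-s}\norm{h^{(s)}}_{L^2(q)}$.
\end{lem}

\begin{proof}
Set $w(t)=t(1-t)q(t)$, so that $w\leq q/4$. For a polynomial $p$, let:
\[
  Lp=-(wp')'/q=-t(1-t)p''+((d+1)t-i)p'.
\]
Then $Lt^j$ equals $\mu_jt^j$ plus terms of lower degree, with $\mu_j=j(j+d)$.
As $w$ vanishes at $0$ and $1$, an integration by parts gives, for
$u\in W^2_1(q)$:
\begin{equation} \label{eq:parts}
  \int_I (Lp)\,u\,q=\int_I p'u'\,w.
\end{equation}
In particular $L$ is symmetric on polynomials. Let $(\phi_j,\ j\geq 0)$ be the
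orthonormal basis of $L^2(q)$ obtained from $1,t,t^2,\dots$ by the
Gram-Schmidt process. By symmetry, $L\phi_j$ is orthogonal to the polynomials
of degree less than $j$, and so $L\phi_j=\mu_j\phi_j$.

We deduce from \eqref{eq:parts} that the functions $\phi_j'/\sqrt{\mu_j}$,
$j\geq1$, are orthonormal in $L^2(w)$, and that the coefficients of $u'$ in
this system are $\sqrt{\mu_j}\,c_j$, where $c_j=\int_I u\phi_jq$. Bessel's
inequality yields, for $k\geq 1$:
\[
  E_k(u)^2=\sum_{j>k}c_j^2\leq\frac1{k^2}\sum_{j\geq1}\mu_jc_j^2
  \leq\frac1{k^2}\int_I (u')^2w\leq\frac{1}{4k^2}\norm{u'}^2_{L^2(q)}.
\]
Subtracting from $u$ a polynomial of degree at most $k$ does not change the
left hand side. Therefore $E_k(u)\leq E_{k-1}(u')/(2k)$. We apply this to
$h,h',\dots,h^{(s-1)}$ in turn, and conclude since $2(k-j)\geq k$ for
$0\leq j<s$.
\end{proof}

\begin{rem}
The lemma remains true if absolute continuity is only required on compact
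subsets of $(0,1)$. Indeed, $q(t)\leq 2^dq(\tau)$ for $\tau$ between $t$ and
$1/2$. So if $u'\in L^2(q)$, the Cauchy-Schwarz inequality shows that
$q(t)(u(t)-u(1/2))^2$ is bounded. Thus $u\in L^2(q)$ and $uw$ tends to $0$ at
both ends of $I$, which is all that the proof uses.
\end{rem}

\section{Preliminary elements for the proofs} \label{sec:prelim}

From now on $f^0\in\ck_r(\kappa)$. We center all log-densities under $P$, and
we set:
\[
  \ell=\log f^0-P\log f^0 \quad\text{and}\quad V_m=\{g\in\cg_m,\ Pg=0\}.
\]
The space $V_m$ has dimension $|m|$, and each density of the model is equal to
$f_g$ for exactly one $g\in V_m$.

\subsection{From the $L^2$ norm to the sup norm}

Let $\ell_m$ be the orthogonal projection of $\ell$ on $V_m$ in $L^2(P)$.

\begin{lem} \label{lem:approx}
There exists $A>0$, depending only on $d$ and $\kappa$, such that if
$m_i\geq 2r_i$ for all $1\leq i\leq d$, then $\norm{\ell_m-\ell}\leq Ab_m$
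and:
\begin{equation} \label{eq:sup}
  \norm{g-\ell}_\infty\leq A|m|^d\big(\norm{g-\ell}+b_m\big)
  \quad\text{for all } g\in V_m.
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:jackson} provides polynomials $p_i$ of degree at most $m_i$
such that $\norm{\ell^0_i-p_i}_{L^2(q_i)}\leq\kappa m_i^{-r_i}$. Centering
does not increase the norm $\norm{\cdot}$. Using \eqref{eq:f0}, we get, with
$A_0=\kappa\,\e^{d\kappa}\sqrt{d\cdot d!}$:
\[
  \norm{\ell_m-\ell}\leq\Big\|\sum_{i=1}^d(\ell^0_i-p_i)(x_i)\Big\|
  \leq A_0b_m.
\]
Set $g_j=\ell_{2^jm}$ for $j\geq 0$. Since $r_i\geq d+1$, the last bound gives
$\norm{g_j-\ell}\leq A_02^{-j(d+1)}b_m$. So for $g\in V_m$ we have, in
$L^2(P)$:
\[
  g-\ell=(g-g_0)+\sum_{j\geq0}(g_j-g_{j+1}).
\]
The spaces $V_{2^jm}$ are nested, so $\norm{g-g_0}\leq\norm{g-\ell}$ and
$\norm{g_j-g_{j+1}}\leq\norm{g_j-\ell}$ by Pythagoras' theorem. These two
polynomials have degree at most $|m|$ and $2^{j+1}|m|$ respectively. Applying
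Lemma \ref{lem:nikolskii} to each term, we obtain:
\[
  \norm{g-\ell}_\infty\leq 2\e^{d\kappa}(2|m|)^d
  \Big(\norm{g-\ell}+A_0b_m\sum_{j\geq0}2^{d-j}\Big),
\]
which is \eqref{eq:sup} for a suitable $A\geq A_0$.
\end{proof}

\subsection{From the likelihood to the loss}

Let $V$ be a finite dimensional space of polynomials which are centered under
$P$, and define:
\[
  Z(V)=\sup\{P_nh,\ h\in V,\ \norm{h}\leq1\}.
\]
If $(h_k)$ is an orthonormal basis of $V$ in $L^2(P)$, then
$Z(V)^2=\sum_k(P_nh_k)^2$. Each $P_nh_k$ has mean $0$ and variance $1/n$, so:
\begin{equation} \label{eq:Z}
  \E[Z(V)^2]=\frac{\dim V}{n}\cdot
\end{equation}
We write $R(g)=\kl{f^0}{f_g}$ for the loss, and we consider the convex set:
\[
  \cb=\{g,\ Pg=0 \text{ and } \norm{g-\ell}_\infty\leq1\}.
\]

\begin{lem} \label{lem:compare}
For $g\in\cb$, we have:
\begin{equation} \label{eq:quad}
  \tfrac12\norm{g-\ell}\leq\sqrt{R(g)}\leq\norm{g-\ell}.
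\end{equation}
If $g,h\in V\cap\cb$ and $P_n\log f_g\geq P_n\log f_h$, then:
\begin{equation} \label{eq:compare}
  \sqrt{R(g)}\leq\sqrt{R(h)}+2Z(V).
\end{equation}
\end{lem}

\begin{proof}
Since $Pg=0$, we have:
\begin{equation} \label{eq:R}
  R(g)=P\log f^0+\log\int_\triangle\e^g=\log P\e^{g-\ell}.
\end{equation}
For $|t|\leq1$, the ratio $(\e^t-1-t)/t^2$ lies between $1/\e$ and $\e-2$,
hence between $1/3$ and $1$. As $P(g-\ell)=0$, we get, with
$\sigma=\norm{g-\ell}\leq1$:
\[
  \sigma^2/4\leq\log(1+\sigma^2/3)\leq R(g)\leq\log(1+\sigma^2)\leq\sigma^2,
\]
where the first inequality comes from $\log(1+t)\geq t/(1+t)$. This is
\eqref{eq:quad}.

By \eqref{eq:R}, we have $P_n\log f_g=P_ng-R(g)+P\log f^0$. The assumption on
the likelihoods, the triangle inequality and \eqref{eq:quad} thus give:
\[
  R(g)-R(h)\leq P_n(g-h)\leq Z(V)\norm{g-h}
  \leq 2Z(V)\big(\sqrt{R(g)}+\sqrt{R(h)}\big).
\]
If $\sqrt{R(g)}+\sqrt{R(h)}=0$ there is nothing to prove. Otherwise we divide
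by this quantity and obtain \eqref{eq:compare}.
\end{proof}

\section{Proof of Theorem \ref{theo:main}} \label{sec:proof_main}

Let $A$ be the constant of Lemma \ref{lem:approx}. Set $c=1/(2A(2A+5))$ and
$Z_m=Z(V_m)$. We start with a deterministic statement.

\begin{lem} \label{lem:mle}
Assume \eqref{eq:admissible} and $|m|^dZ_m\leq c$. Then the likelihood has a
maximizer $\hat g$ on $V_m$. It belongs to $\cb$ and satisfies
$\sqrt{R(\hat g)}\leq Ab_m+2Z_m$.
\end{lem}

\begin{proof}
Set $\rho=Ab_m+2Z_m$. By \eqref{eq:sup} and the choice of $c$, we have for
$g\in V_m$:
\begin{equation} \label{eq:inside}
  \norm{g-\ell}\leq2\rho \quad\Longrightarrow\quad
  \norm{g-\ell}_\infty\leq A(2A+5)c=1/2.
\end{equation}
As $\norm{\ell_m-\ell}\leq Ab_m\leq\rho$, the compact set $V_m\cap\cb$
contains $\ell_m$. Let $\hat g$ maximize the likelihood on this set. Lemma
\ref{lem:compare}, with $g=\hat g$ and $h=\ell_m$, gives:
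\[
  \tfrac12\norm{\hat g-\ell}\leq\sqrt{R(\hat g)}
  \leq\norm{\ell_m-\ell}+2Z_m\leq\rho.
\]
By \eqref{eq:inside}, $\hat g$ is an interior point of $V_m\cap\cb$ in $V_m$.
It is thus a local maximizer of the log-likelihood on $V_m$, and a global one
by concavity.
\end{proof}

Assume \eqref{eq:admissible}. By \eqref{eq:Z}, we have $\E[Z_m^2]=|m|/n$, and
Chebyshev's inequality gives:
\begin{gather}
  \label{eq:bad}
  \P\big(|m|^dZ_m>c\big)\leq\frac{|m|^{2d+1}}{c^2n}, \\
  \nonumber
  \P\Big((Ab_m+2Z_m)^2\geq K\Big(b_m^2+\frac{|m|}{n}\Big)\Big)
  \leq\frac{2A^2+8}{K}\cdot
\end{gather}
Together with Lemma \ref{lem:mle}, this proves Proposition \ref{prop:fixed}.

Under the hypotheses of Theorem \ref{theo:main}, the density $f^0$ belongs to
$\ck_r(\kappa)$ for some $\kappa$. Condition \eqref{eq:admissible} holds for
large $n$, since each $m_i$ tends to infinity and by the first limit in
\eqref{eq:growth}. The right hand side of \eqref{eq:bad} tends to $0$ by the
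second limit. This gives the existence statement and Corollary
\ref{cor:unif}. The loss is finite for every $n$, so finitely many indices do
not affect stochastic boundedness, and Theorem \ref{theo:main} follows. \qed

\section{Proof of Theorem \ref{theo:adapt}} \label{sec:proof_adapt}

Choose $\kappa$ such that $f^0\in\ck_r(\kappa)$, and set $s=\min(r)$. Every
$m=(v,\dots,v)\in\cm_n$ satisfies:
\[
  \lfloor n^{1/(2(d+N_n)+1)}\rfloor\leq v\leq n^{1/(2d+3)}
  \quad\text{and}\quad |m|^db_m\leq d^{d+1/2}/v.
\]
The lower bound on $v$ tends to infinity because $N_n=o(\log n)$. So for large
$n$, all $m\in\cm_n$ satisfy \eqref{eq:admissible}. As $N_n\to\infty$, we may
also assume that $\cm_n$ contains $m^*=(v^*,\dots,v^*)$, where
$v^*=\lfloor n^{1/(2s+1)}\rfloor$.

Write $\hat f_m=f_{\hat g_m}$ with $\hat g_m\in V_m$, and let $Z_m$ now be
computed from the first block. Let $\ca_n$ be the event that
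$|m|^dZ_m\leq c$ for all $m\in\cm_n$. By \eqref{eq:bad} and a union bound:
\[
  1-\P(\ca_n)=O\big(N_n\,n^{-2/(2d+3)}\big)=o(1).
\]
Let $W$ be the linear span of $(\hat g_m,\ m\in\cm_n)$, and let $Z'$ be the
variable $Z(W)$ computed from the second block. The space $W$ depends only on
the first block. Applying \eqref{eq:Z} conditionally on that block, we get
$\E[(Z')^2]\leq N_n/n_2$.

On $\ca_n$, Lemma \ref{lem:mle} shows that all the $\hat g_m$ belong to the
convex set $W\cap\cb$. So does $g=\sum_m\hat\lambda_{n,m}\,\hat g_m$, and we
have $f_g=f_{\hat\lambda_n}$. The penalty is non-negative, and it vanishes at
the point mass $\delta_{m^*}$. Hence:
\[
  P^{(2)}\log f_g\geq H_n(\hat\lambda_n)\geq H_n(\delta_{m^*})
  =P^{(2)}\log\hat f_{m^*}.
\]
We apply \eqref{eq:compare} to the second block with $h=\hat g_{m^*}$, and
then Lemma \ref{lem:mle} to the first block. This gives, on $\ca_n$:
\[
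  \sqrt{R(g)}\leq\sqrt{R(\hat g_{m^*})}+2Z'\leq Ab_{m^*}+2Z_{m^*}+2Z'.
\]
The second moment of the right hand side is at most:
\[
  3A^2d\,(v^*)^{-2s}+\frac{12\,d\,v^*}{n_1}+\frac{12N_n}{n_2}
  =O\big(n^{-2s/(2s+1)}\big).
\]
Since $R(g)=\kl{f^0}{f_{\hat\lambda_n}}$ and $\P(\ca_n)\to1$, Chebyshev's
inequality completes the proof. \qed

\begin{thebibliography}{11}

\bibitem{BS}
A.~R. Barron and C.-H. Sheu.
\newblock Approximation of density functions by sequences of exponential
families.
\newblock {\em Ann. Statist.}, 19(3):1347--1369, 1991.

\bibitem{BDDFagg}
C.~Butucea, J.-F. Delmas, A.~Dutfoy, and R.~Fischer.
\newblock Optimal exponential bounds for aggregation of estimators for the
Kullback-Leibler loss.
\newblock {\em Electron. J. Statist.}, 11(1):2258--2294, 2017.

\bibitem{BDDF}
C.~Butucea, J.-F. Delmas, A.~Dutfoy, and R.~Fischer.
\newblock Fast adaptive estimation of log-additive exponential models in
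Kullback-Leibler divergence.
\newblock {\em Electron. J. Statist.}, 12(1):1256--1298, 2018.
\newblock arXiv:1604.06304.

\bibitem{CHQZ}
C.~Canuto, M.~Y. Hussaini, A.~Quarteroni, and T.~A. Zang.
\newblock {\em Spectral Methods: Fundamentals in Single Domains}.
\newblock Springer, 2006.

\bibitem{CLM}
H.~Chardon, M.~Lerasle, and J.~Mourtada.
\newblock Finite-sample performance of the maximum likelihood estimator in
logistic regression.
\newblock arXiv:2411.02137, 2024.

\bibitem{DL}
R.~A. DeVore and G.~G. Lorentz.
\newblock {\em Constructive Approximation}.
\newblock Springer, 1993.

\bibitem{DP}
Z.~Ditzian and A.~Prymak.
\newblock On Nikol'skii inequalities for domains in $\R^d$.
\newblock {\em Constr. Approx.}, 44:23--51, 2016.
\newblock arXiv:1409.5397.

\bibitem{Ganzburg}
M.~I. Ganzburg.
\newblock Sharp constants of approximation theory. III. Certain polynomial
inequalities of different metrics on convex sets.
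\newblock arXiv:1902.10215, 2019.

\bibitem{Huang}
J.~Z. Huang.
\newblock Concave extended linear modeling: a theoretical synthesis.
\newblock {\em Statist. Sinica}, 11:173--197, 2001.

\bibitem{Stone}
C.~J. Stone.
\newblock Large-sample inference for log-spline models.
\newblock {\em Ann. Statist.}, 18(2):717--741, 1990.

\bibitem{vdG}
S.~van~de Geer.
\newblock {\em Empirical Processes in M-Estimation}.
\newblock Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
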